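# A Short Proof of the Existence of Equivariant Pure Free Resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero, Eisenbud, Fløystad and Weyman constructed equivariant pure free resolutions over polynomial rings, and more generally over tensor products of polynomial and exterior algebras. We prove that their complexes are acyclic using only Pieri's formula, which is already needed to define them, and the product rule for partial derivatives. The proof needs no cohomology and no formula for the differentials, and it treats even and odd variables together. We also deduce their determinantal resolutions and correct the $\mathbf Z/2$-graded statement of that second construction.

## Introduction

A graded free resolution is *pure* of type $\mathbf d=(d_0<d_1<\cdots)$ if its $i$-th term is generated in degree $d_i$. Boij and Söderberg [2006] conjectured that every sequence $d_0<\cdots<d_m$ is the type of the resolution of a module of finite length over $K[x_1,\dots,x_m]$. Eisenbud, Fløystad and Weyman [2011], cited below as [EFW], proved this in characteristic zero with a $GL(m)$-equivariant complex. Eisenbud and Schreyer [2009] gave another construction, valid over any field but without this symmetry.

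The difficulty in [EFW] is to show that the differentials do not vanish on any irreducible summand where they could be nonzero. It is handled there by Bott's theorem and a double induction, followed by a transfer to the $\mathbf Z/2$-graded case.

The simplest proof we know of is that of Sam and Weyman [2011], who point out that its content goes back to Olver [1982]. It starts from Olver's explicit formula for the Pieri maps and computes a coefficient of a composition of two of them on tableaux. Sam and Snowden [2016, §1.3] quote the resulting nonvanishing lemma from these sources. The relevant coefficients can also be obtained from Young's seminormal form, as in Barter [2016]. A short argument for the lemma appears in the arXiv version of Dubsky [2016], but it treats composition of injections as an isomorphism out of a tensor product, and this fails already for sets of sizes $0,1,2$.

Our contribution is a proof of the nonvanishing in which nothing is computed (Lemma 2.1). A free module is acted on by the partial derivatives as well as by the variables. Variables add a box to a partition, derivatives remove one, and the two operations commute up to a scalar term. This forces every possible step to be nonzero. The pattern is that of the identity $DU-UD=I$ in the differential posets of Stanley [1988]. The passage from nonvanishing to acyclicity is the one used by Olver and by Sam and Weyman, and we give it in full.

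Throughout, $K$ has characteristic zero and $V=V_0\oplus V_1$ is a finite-dimensional $\mathbf Z/2$-graded vector space over $K$. We write $\mathcal S_\nu V$ for the $\mathbf Z/2$-graded Schur module of a partition $\nu$, and put
$$R=\mathrm{Sym}(V)=\mathrm{Sym}(V_0)\otimes\textstyle\bigwedge V_1,\qquad R_j=\mathcal S_jV .$$
Fix a partition $\lambda$ and an integer $e_1\ge1$. Set $\lambda_0=\lambda_1+e_1-1$ and
$$e_i=\lambda_{i-1}-\lambda_i+1,\qquad d_i=e_1+\cdots+e_i,\qquad d_0=0 .$$
(The introduction of [EFW] interchanges the two indices in $e_i$; we follow its §3.) Define $\alpha(0)=\lambda$ and
$$\alpha(i)=(\lambda_1+e_1,\dots,\lambda_i+e_i,\lambda_{i+1},\dots)=(\lambda_0+1,\dots,\lambda_{i-1}+1,\lambda_{i+1},\dots).$$
Let
$$\mathbf F_i=R(-d_i)\otimes\mathcal S_{\alpha(i)}V,$$
and let $\phi_i:\mathbf F_i\to\mathbf F_{i-1}$ be the $R$-linear extension of the Pieri inclusion $\mathcal S_{\alpha(i)}V\to R_{e_i}\otimes\mathcal S_{\alpha(i-1)}V$.

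**Theorem 0.1.** *The maps $\phi_i$ make $\mathbf F_\bullet$ a pure acyclic complex of $\mathfrak{gl}(V)$-equivariant free $R$-modules, in which $\phi_i$ has degree $e_i$. As a representation, $M=\operatorname{coker}\phi_1$ is the sum of the summands $\mathcal S_\nu V$ of $\mathbf F_0$ with $\nu\not\supset\alpha(1)$. It is zero in degrees $\ge\lambda_1+e_1$.*

This contains Theorems 0.1 and 3.2 of [EFW].

The second construction of [EFW] uses another $\mathbf Z/2$-graded space $U$ and the ring $S=\mathrm{Sym}(V\otimes U)$. Its terms are
$$\mathbf H_i=\mathcal S_{\alpha(i)}V\otimes\mathcal S_{d_i}U\otimes S(-d_i).$$
Its differential combines the Pieri inclusion above, the comultiplication $\mathcal S_{d_i}U\to\mathcal S_{d_{i-1}}U\otimes\mathcal S_{e_i}U$, and the inclusion $\mathcal S_{e_i}V\otimes\mathcal S_{e_i}U\subset S_{e_i}$.

**Theorem 0.2.** *Let $V$ be purely odd of dimension $r=\lambda_1+e_1$. Then $\mathbf H_\bullet$ is a pure acyclic complex for every $U$. If $U$ is purely odd of dimension $r+s-1$, where $s\ge1$ and $\lambda_s=0$, then $\mathbf H_\bullet$ has length $s$ and resolves a Cohen–Macaulay module supported on the variety of maximal minors.*

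**Remark.** Theorem 0.2 of [EFW] asserts acyclicity with no condition on $V$. In that generality it is false; see Example 4.1. The second assertion above gives the resolutions of [EFW, Theorem 4.1]. We do not reprove the description given there of the resolved module in terms of sheaf cohomology.

We collect the standard facts in §1. The proof of Theorem 0.1 occupies §§2 and 3. Theorem 0.2 is deduced from it in §4, and §5 records a question.

## §1. $\mathbf Z/2$-Graded Representation Theory

For partitions, $\mu\subset\nu$ means that $\mu_j\le\nu_j$ for all $j$, and $\cap$, $\cup$ denote the partwise minimum and maximum. We write $\mu\lessdot\nu$ if $\mu\subset\nu$ and $|\nu|=|\mu|+1$. Representations are $\mathbf Z/2$-graded $\mathfrak{gl}(V)$-modules.

The proof of Theorem 0.1 quotes only the following result. For $V_1=0$ it is classical.

**Theorem 1.1** (Berele and Regev [1987]). *The nonzero modules $\mathcal S_\nu V$ are irreducible and pairwise nonisomorphic. They satisfy Pieri's formula*
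$$\mathcal S_jV\otimes\mathcal S_\beta V\cong\bigoplus_\nu\mathcal S_\nu V,$$
*where $\nu$ runs over the partitions of $|\beta|+j$ such that*
$$\nu_k\ge\beta_k\ge\nu_{k+1}\quad\text{for all }k\ge1.\tag{1}$$

Let $P(\beta)$ be the set of partitions $\nu$ that satisfy (1) and have $\mathcal S_\nu V\ne0$. Then
$$L:=R\otimes\mathcal S_\beta V=\bigoplus_{\nu\in P(\beta)}L_\nu,\qquad L_\nu\cong\mathcal S_\nu V,$$
and $L_\nu$ lies in $R_{|\nu|-|\beta|}\otimes\mathcal S_\beta V$. No summand is repeated, so *every subrepresentation of $L$ is a sum of some of the $L_\nu$*.

Note also that *if $\nu\in P(\beta)$ and $\beta\subset\kappa\subset\nu$, then $\kappa\in P(\beta)$*. Indeed, $\kappa$ inherits (1) from $\nu$. Moreover $\mathcal S_\kappa V\neq0$, because by Pieri's formula $\mathcal S_\nu V$ occurs in $V^{\otimes(|\nu|-|\kappa|)}\otimes\mathcal S_\kappa V$.

## §2. Submodules of Equivariant Free Modules

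Keep the notation $L=R\otimes\mathcal S_\beta V$, and put $P=P(\beta)$. Choose a homogeneous basis $\{x_a\}$ of $V$. Let $\partial_a$ be the corresponding left partial derivatives of $R$, acting on the first factor of $L$. Their span is $V^*$, and the two action maps
$$V\otimes L\to L,\qquad V^*\otimes L\to L$$
are equivariant. So if $W\subset L$ is a subrepresentation, then so are $VW=\sum_ax_aW$ and $V^*W=\sum_a\partial_aW$. We need three facts about them.

**(a)** *If $L_\nu\subset VL_\mu$ or $L_\mu\subset V^*L_\nu$, then $\mu\lessdot\nu$.*

In the first case $L_\nu$ occurs in $V\otimes L_\mu$. In the second there is a nonzero equivariant map $V^*\otimes L_\nu\to L_\mu$, hence a nonzero one $L_\nu\to V\otimes L_\mu$. In both cases Pieri's formula gives $\mu\lessdot\nu$.

**(b)** *$VV^*W\subset V^*VW+W$.*

This follows from the product rule $\partial_bx_a=\delta_{ab}\pm x_a\partial_b$.

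**(c)** *If $\nu\ne\beta$, then $L_\nu\subset VV^*L_\nu$.*

This is Euler's formula: $\sum_ax_a\partial_a$ acts on $L_\nu$ as the positive integer $|\nu|-|\beta|$.

**Lemma 2.1.** *If $\mu,\nu\in P$ and $\mu\lessdot\nu$, then $L_\nu\subset VL_\mu$ and $L_\mu\subset V^*L_\nu$.*

*Proof.* We use induction on $|\nu|$.

Suppose first that $\mu$ is the only element of $P$ with $\mu\lessdot\nu$. Then $V^*L_\nu\subset L_\mu$ by (a), so (c) gives
$$L_\nu\subset VV^*L_\nu\subset VL_\mu .$$
In particular $V^*L_\nu$ is nonzero, so it equals $L_\mu$.

Otherwise choose $\mu'\ne\mu$ in $P$ with $\mu'\lessdot\nu$. The partition $\kappa=\mu\cap\mu'$ lies in $P$, and $\kappa\lessdot\mu$, $\kappa\lessdot\mu'$. By induction and (b),
$$L_{\mu'}\subset VL_\kappa\subset VV^*L_\mu\subset V^*VL_\mu+L_\mu .$$
Since $\mu'\ne\mu$, some summand $L_\gamma$ of $VL_\mu$ satisfies $L_{\mu'}\subset V^*L_\gamma$. By (a) we have $\mu\lessdot\gamma$ and $\mu'\lessdot\gamma$, so $\gamma=\mu\cup\mu'=\nu$. Thus $L_\nu\subset VL_\mu$ and $L_{\mu'}\subset V^*L_\nu$. Exchanging $\mu$ and $\mu'$ gives $L_\mu\subset V^*L_\nu$. $\square$

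**Corollary 2.2.** *For $\mu\in P$, the $R$-submodule of $L$ generated by $L_\mu$ is the sum of the $L_\nu$ with $\nu\in P$ and $\nu\supset\mu$.*

*Proof.* No other summand occurs, by (a). Any such $\nu$ is reached by a chain $\mu\lessdot\cdots\lessdot\nu$. The chain lies in $P$, and Lemma 2.1 applies at each step. $\square$

## §3. Proof of Theorem 0.1

We first illustrate the bookkeeping.

**Example 3.1.** Let $V$ be even of dimension $3$, with $\lambda=(1,0,0)$ and $e_1=2$. Then $\mathbf d=(0,2,4,5)$. The summands of the four terms are indexed by the following partitions $(a,b,c)$.

| Term | Generators | Summands |
|---|---|---|
| $\mathbf F_0$ | $(1,0,0)$ | $a\ge1,\quad b\le1,\quad c=0$ |
| $\mathbf F_1$ | $(3,0,0)$ | $a\ge3,\quad b\le3,\quad c=0$ |
| $\mathbf F_2$ | $(3,2,0)$ | $a\ge3,\quad 2\le b\le3,\quad c\le2$ |
| $\mathbf F_3$ | $(3,2,1)$ | $a\ge3,\quad 2\le b\le3,\quad 1\le c\le2$ |

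By Corollary 2.2, the image of $\phi_1$ consists of the summands of $\mathbf F_0$ with $a\ge3$. These are the summands of $\mathbf F_1$ with $b\le1$. The kernel therefore consists of those with $b\ge2$, and by the same corollary these form the image of $\phi_2$.

*Proof of Theorem 0.1.* Write $P_i=P(\alpha(i))$. For $i\ge1$, the partitions $\alpha(i-1)$ and $\alpha(i)$ differ only in the $i$-th part, which is $\lambda_i$ for the first and $\lambda_{i-1}+1$ for the second. The image of $\phi_i$ is the submodule of $\mathbf F_{i-1}$ generated by $\mathcal S_{\alpha(i)}V$. By Corollary 2.2 its summands are indexed by
$$C_i=\{\nu\in P_{i-1}:\ \nu_i>\lambda_{i-1}\}.$$
(If $\mathcal S_{\alpha(i)}V=0$, then the image is zero and $C_i$ is empty.)

The conditions (1) defining $P_{i-1}$ and $P_i$ differ only for $k=i$, where they read
$$\nu_i\ge\lambda_i\ge\nu_{i+1}\qquad\text{and}\qquad\nu_i\ge\lambda_{i-1}+1\ge\nu_{i+1}$$
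respectively. Recall that $\lambda_{i-1}\ge\lambda_i$. Hence imposing $\nu_i>\lambda_{i-1}$ on the first has the same result as imposing $\nu_{i+1}\le\lambda_i$ on the second, and so
$$C_i=\{\nu\in P_i:\ \nu_{i+1}\le\lambda_i\}.$$
Since $\mathbf F_i$ is multiplicity-free, the summands of $\ker\phi_i$ are indexed by
$$P_i\setminus C_i=\{\nu\in P_i:\ \nu_{i+1}>\lambda_i\}=C_{i+1}.$$
Thus $\ker\phi_i=\operatorname{im}\phi_{i+1}$ for every $i\ge1$, so $\mathbf F_\bullet$ is a complex and is acyclic. Equivariance and purity hold by construction.

The summands of $M$ are indexed by $P_0\setminus C_1$, as claimed. Such a $\nu$ satisfies $\nu_k\le\lambda_{k-1}$ for all $k\ge1$. Its degree $|\nu|-|\lambda|$ is therefore at most $\sum_{k\ge1}(\lambda_{k-1}-\lambda_k)=\lambda_0=\lambda_1+e_1-1$. $\square$

**Corollary 3.2.** *Let $E$ be a vector space of dimension $m$, let $A=\mathrm{Sym}(E)$, and let $d_0<\cdots<d_m$ be integers. Put $e_i=d_i-d_{i-1}$ and $\lambda_i=d_0+\sum_{j=i+1}^m(e_j-1)$ for $1\le i\le m$. Then*
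$$0\to A(-d_m)\otimes S_{\alpha(m)}E\to\cdots\to A(-d_0)\otimes S_{\alpha(0)}E$$
*is the $GL(E)$-equivariant minimal free resolution of a nonzero module of finite length, which is described as in Theorem 0.1.*

*Proof.* After tensoring with a power of $\bigwedge^mE$ and shifting degrees, we may assume $d_0=0$. Apply Theorem 0.1 with $V=V_0=E$. The partition $\alpha(i)$ has more than $m$ nonzero parts exactly when $i>m$, so the nonzero terms are those displayed. The resolution is minimal because every $e_i\ge1$. $\square$

## §4. Modules Supported on Determinantal Varieties

Some hypothesis is needed for $\mathbf H_\bullet$ to be acyclic.

**Example 4.1.** Take $\lambda=0$ and $e_1=1$, so that $\alpha(i)=(1^i)$ and $d_i=i$. Let $V$ and $U$ have dimension $2$, both purely even or both purely odd. Then $S$ is a polynomial ring in four variables, and $\mathbf H_\bullet$ is
$$0\to S(-2)^3\to S(-1)^4\to S .$$
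The right-hand map is given by the four variables. Its kernel needs six generators, so the complex is not acyclic.

We obtain $\mathbf H_\bullet$ from the odd case of $\mathbf F_\bullet$ by the operation of Cox and Materov [2011] that Fløystad [2012] calls zipping. Fløystad observed that it produces these complexes. We use two standard facts of commutative algebra.

- The Acyclicity Lemma of Peskine and Szpiro [1973]: a complex $0\to H_s\to\cdots\to H_0$ of finitely generated free modules over a polynomial ring is acyclic if it is acyclic after localization at every prime of codimension less than $s$.
- The maximal minors of a generic $r\times(r+s-1)$ matrix generate an ideal of codimension $s$ (see Eisenbud [1995], Chapter 10).

*Proof of Theorem 0.2.* First let $V=V_1=F$ and $U=U_1=G^*$, where $\dim F=r$, $\dim G=r+s-1$ and $\lambda_s=0$. Then $R=\bigwedge F$, and $S=\mathrm{Sym}(F\otimes G^*)$ is a polynomial ring. Let $\psi:F\otimes S\to G\otimes S$ be the generic map, and let $I$ be its ideal of maximal minors. Since $d_s=\lambda_0-\lambda_s+s=\dim G$, the complex $\mathbf H_\bullet$ has length $s$.

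Make $N=\bigwedge G^*\otimes S$ a graded right $R$-module by placing $\bigwedge^jG^*\otimes S$ in degree $-j$ and letting $f\in F$ act by contraction with $\psi(f)$. Then $\bigwedge^eF$ acts through the comultiplication of $\bigwedge G^*$ and the $e\times e$ minors of $\psi$. Hence, up to nonzero scalars in the differentials, $\mathbf H_\bullet$ is the degree zero part of $N\otimes_R\mathbf F_\bullet$.

Let $\mathfrak p$ be a prime of $S$ not containing $I$. Over $S_\mathfrak p$ the map $\psi$ is a split injection, say with complement $G'$. So $N_\mathfrak p\cong\bigwedge G'^*\otimes\bigwedge F^*$ is a free $R$-module, generated by $\bigwedge G'^*\otimes\bigwedge^rF^*$ in degrees $\le-r$. By Theorem 0.1, the only homology of $N_\mathfrak p\otimes_R\mathbf F_\bullet$ is $N_\mathfrak p\otimes_RM$. This lies in negative degrees, because $M$ is zero in degrees $\ge r$. Thus $(\mathbf H_\bullet)_\mathfrak p$ has no homology at all.

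Since $I$ has codimension $s$, the Acyclicity Lemma shows that $\mathbf H_\bullet$ is acyclic. The module it resolves is nonzero, is supported in the zero set of $I$, and has projective dimension at most $s$. It is therefore Cohen–Macaulay.

Now let $U$ be arbitrary. We reduce to the case just treated, in the manner of [EFW, §5], but without changing $V$. In internal degree $t$, each term of $\mathbf H_\bullet$ is built from $t$ tensor factors $U$ by symmetrization, and the differentials act on these factors through permutations. So this part of $\mathbf H_\bullet$ has the form $T_\bullet\otimes_{\Sigma_t}U^{\otimes t}$, where $T_\bullet$ is a sequence of representations of the symmetric group $\Sigma_t$, and maps between them, that does not depend on $U$.

Take $U$ odd of dimension $r+s-1$, with $s$ so large that $\lambda_s=0$ and $r+s-1\ge t$. Then $U^{\otimes t}$ contains the regular representation of $\Sigma_t$, so the first part of the proof shows that $T_\bullet$ is an acyclic complex. Since $-\otimes_{\Sigma_t}U^{\otimes t}$ is exact for every $U$, the theorem follows. $\square$

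## §5. An Open Problem

**Problem 5.1.** Given $\lambda$ and $e_1$, determine all pairs $(V,U)$ for which $\mathbf H_\bullet$ is acyclic. Theorem 0.2 gives one family. Theorem 0.1 gives another, with $V$ arbitrary and $U$ even of dimension one.
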